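# A short proof of the Fan–Wu recursion for maximally tangent rational curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Wu proved a quadratic recursion for the genus-zero maximal tangency Gromov–Witten invariants of a surface relative to a smooth ample divisor. Their proof uses a WDVV equation for invariants with negative contact orders. We give a proof that uses no WDVV equation. One degeneration and a dimension count yield an identity $A=Q^De^B$, and the recursion follows by differentiating it. Ampleness can be weakened to $D$ being connected with $D^2>0$.

## 1. Introduction

Let $X$ be a smooth complex projective surface, and let $D\subset X$ be a smooth connected curve with $D^2>0$. Every smooth ample divisor is such a curve. For $\beta\in H_2(X,\mathbb Z)$ put

$$
d_\beta=D\cdot\beta,\qquad n_\beta=-(K_X+D)\cdot\beta .
$$

We abbreviate these to $d,n$ for $\beta$, and to $d_i,n_i$ for $\beta_i$. All sums over classes on $X$ run over effective classes with $d>0$ and $n\ge0$. When $D$ is ample, $d>0$ just means $\beta\ne0$.

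Let $\omega\in H^2(D)$ be the point class. For $\gamma\in H^*(D)$, let $\langle\gamma\mid m\rangle_\beta$ be the genus-zero relative invariant of $(X,D)$ with one contact marking, of order $d$ and with insertion $\gamma$, and with $m$ interior point conditions. Set

$$
N_\beta=\langle 1\mid n\rangle_\beta,\qquad
\bar N_\beta=\langle\omega\mid n-1\rangle_\beta\quad(n\ge1),\qquad
a_\beta=N_\beta/d .
$$

**Theorem 1** (Fan–Wu [FW, Theorem 1.1] for $D$ ample). *Let $H$ be any divisor, and write $h_i=H\cdot\beta_i$. If $d>0$ and $n\ge3$, then*

$$
\begin{aligned}
(H\cdot D)\,a_\beta=\sum_{\beta_1+\beta_2=\beta}\Big[\,&d_1^2h_2\binom{n-3}{n_1-1}+d_1d_2h_2\binom{n-3}{n_1-2}\\
&-d_1^2h_1\binom{n-3}{n_1}-d_1d_2h_1\binom{n-3}{n_1-1}\Big]\,a_{\beta_1}a_{\beta_2}.
\end{aligned}
$$

Binomial coefficients outside their usual range are zero, so nothing is lost by requiring $n_i\ge0$.

### Previous work

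Takahashi found recursions of this kind for $\mathbb P^2$ relative to a line or a conic (see [FW, §1]). Reineke and Weist [RW] treated the line using quiver moduli.

The general proof in [FW] uses the theory of negative contact orders of [FWY], whose WDVV equation comes from a comparison with orbifold Gromov–Witten theory. The terms of that equation are evaluated using rubber calculus and the double ramification formula with target varieties [JPPZ]. Fan and Wu also indicate a second route, through the local WDVV equation and a strengthening of the log–local correspondence [GGR].

Bousseau and Wu [BW] proved a related all-genus recursion for local invariants, using the log–local and Gromov–Witten/quiver correspondences. Their Gromov–Witten proof of its genus-zero case relies on [FW].

### What is new

We deduce Theorem 1 from the following identity. Put

$$
A=\sum_{\beta:\ n\ge2}a_\beta\,Q^\beta\frac{t^{n-2}}{(n-2)!},\qquad
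B=\sum_\beta d^2a_\beta\,Q^\beta\frac{t^{n}}{n!}.
$$

These are formal series, completed with respect to the degree of $\beta$ against an ample divisor.

**Theorem 2.** *If $D$ is rational, then $A=Q^De^B$. Otherwise $A=0$.*

The contribution of this paper is the resulting proof of Theorem 1. Its only inputs are the definition of ordinary relative invariants and the degeneration formula, both of which [FW] also uses. It needs no WDVV equation, negative contact orders, orbifolds, rubber integrals, correspondence theorems or classification of pairs $(X,D)$.

The degeneration itself is classical. Theorem 2 is a formula of Caporaso–Harris type [CH, V], and deriving such formulas by degeneration to the normal cone is a standard method [IP]. For a line in the plane, the identity appears in Fomin–Mikhalkin [FM]. Fan and Wu obtain it for the line and the conic by integrating their recursion. They also use the same degeneration with $\gamma=1$ to show $N_\beta=d\bar N_\beta$, which we reprove. The observation here is that taking $\gamma=\omega$ as well gives the entire recursion, for every $X$, $D$ and $H$.

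## 2. Theorem 2 implies Theorem 1

Let a prime denote $\partial/\partial t$, and let $\partial_H$ be the derivation $Q^\beta\mapsto(H\cdot\beta)Q^\beta$. In both cases of Theorem 2,

$$
A'=A\,B',\qquad \partial_HA=A\,(H\cdot D+\partial_HB).
$$

Hence

$$
(H\cdot D)\,A'=B'\,\partial_HA-(\partial_HB)\,A'.
$$

Taking the coefficient of $Q^\beta t^{n-3}/(n-3)!$ gives

$$
(H\cdot D)\,a_\beta=\sum_{\beta_1+\beta_2=\beta}d_1^2\left[h_2\binom{n-3}{n_1-1}-h_1\binom{n-3}{n_1}\right]a_{\beta_1}a_{\beta_2}.
$$

The two remaining terms in Theorem 1, those containing $d_1d_2$, cancel in the sum. To see this, exchange $\beta_1$ and $\beta_2$ and use $\binom{n-3}{n_1-2}=\binom{n-3}{n_2-1}$. ∎

## 3. Two standard facts

**(F1) The virtual class** ([L1, L2]; see also [GV, §2]). Let $\Delta$ be a smooth divisor on a smooth projective surface $Y$. Consider connected genus-zero relative stable maps to $(Y,\Delta)$ of class $\alpha$, with $r$ markings in total, interior and contact. Their moduli space is proper, of virtual dimension

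$$
r-1-(K_Y+\Delta)\cdot\alpha .
$$

On the open locus where the target is unexpanded and $H^1(C,f^*T_Y(-\log\Delta))=0$, the space is smooth of this dimension and its virtual class is its fundamental class.

To state the second fact, blow up $D\times\{0\}$ in $X\times\mathbb A^1$. The special fibre is $X\cup P$, where $\pi:P\to D$ is the projective completion of the normal bundle $L=\mathcal O_D(D)$. The infinity section $D_\infty$ is glued to $D\subset X$, and the zero section $D_0$ is the limit of the relative divisor.

A curve class $\alpha$ on $P$ is determined by $D_\infty\cdot\alpha$ and its degree $b$ over $D$. Its image in $X$ is $b[D]$, and

$$
D_0\cdot\alpha=D_\infty\cdot\alpha+bD^2. \tag{1}
$$

The Euler vector field along the fibres gives an exact sequence

$$
0\to\mathcal O_P\to T_P(-\log(D_0+D_\infty))\to\pi^*T_D\to0. \tag{2}
$$

**(F2) The degeneration formula** ([L2, AF]; for its use with a further relative divisor, see [MP, §1]). Let $m\ge1$. Specialise one point condition, at a marking $y$, to $P$, and the other $m-1$ to $X$. Then

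$$
\langle\gamma\mid m\rangle_\beta=\sum_\Gamma\frac{d_1\cdots d_k}{k!}\sum_{\eta_1,\dots,\eta_k}\pm\prod_{v\in\Gamma}I_v . \tag{3}
$$

The notation is as follows.

- $\Gamma$ is a tree with $k\ge0$ numbered edges, of weights $d_i>0$. Each edge joins an $X$-vertex to a $P$-vertex. The vertices carry curve classes whose images in $X$ sum to $\beta$.
- The marking $y$ and the contact marking $x_0$, of order $d$ along $D_0$, lie on $P$-vertices. The other markings are distributed among the $X$-vertices.
- Edge $i$ gives a contact marking of order $d_i$ at each of its ends. We insert $\eta_i$ at the $P$-end $x_i$, and the dual basis element at the $X$-end. Here $\eta_i$ runs over a homogeneous basis of $H^*(D)$ containing $1$ and $\omega$.
- $I_v$ is the connected genus-zero invariant of $(X,D)$ or $(P,D_0+D_\infty)$ with the data at $v$. The sign is $+$ when all insertions have even degree.

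## 4. Proof of Theorem 2

Take $\gamma\in\{1,\omega\}$ in (3). By (1), a $P$-vertex with an edge has positive intersection with $D_0$, so it must carry $x_0$. Thus there is exactly one $P$-vertex, and $\Gamma$ is a star centred on it. Let $I$ be the invariant at this vertex, and let $b$ be its degree over $D$.

**Lemma.** *The invariant $I$ equals $1$ in the following two cases, and is zero otherwise:*

1. *$b=0$, $k=1$ and $\gamma=\eta_1=1$;*
2. *$D\cong\mathbb P^1$, $b=1$ and $\gamma=\eta_1=\dots=\eta_k=\omega$.*

*Proof.* **Vanishing.** If $b>0$, the moduli space is empty unless $D\cong\mathbb P^1$. So, by (F1) and (2), we may assume that the virtual dimension is $2b+k+1$.

If $b=0$, all markings have the same image in $D$. The point class at $y$ therefore annihilates every positive-degree insertion from $D$. So $I\neq0$ requires $\gamma=\eta_i=1$, and then $k+1=2$ by dimension. This is case 1.

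If $b\ge1$, the insertions have total complex degree at most $k+3\le 2b+k+1$. Equality with the virtual dimension holds only in case 2.

**Value.** In these two cases, $I$ is the virtual degree of the evaluation map to $P$ and to $P\times D^{k+1}$, respectively. We compute it over the open set $U$ where the image $p$ of $y$ lies off $D_0\cup D_\infty$ and, in case 2, the images of $y,x_0,\dots,x_k$ in $D$ are distinct.

First consider maps $f:\mathbb P^1\to P$ over a given point of $U$. The marked map $g=\pi\circ f$ is unique and has no automorphisms. In case 1 it is a constant map from a three-pointed line, and in case 2 it is an isomorphism with prescribed markings.

A lift $f$ of $g$ is a rational section of $g^*L$ with divisor $dx_0-\sum d_ix_i$. By (1) this divisor has the correct degree. So the section exists and is unique up to a scalar, and the condition $f(y)=p$ fixes the scalar. Thus there is exactly one such map. It is unobstructed by (2), since $H^1(\mathcal O_{\mathbb P^1})=H^1(g^*T_D)=0$.

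It remains to exclude reducible domains and expanded targets over $U$. Let $f$ be any relative stable map over $U$, with domain $C$ and projection $g:C\to D$. The stabilisation of $g$ has irreducible domain. In case 1 this is because there are only three markings. In case 2, a contracted stable tail would carry two markings with the same image.

So $C$ consists of one component $C_0$ with trees attached, each contracted by $g$ and carrying at most one marking. If such a tree has $r$ components, they have at most $2(r-1)+2=2r$ special points in total. A component contracted by $f$ has at least three special points. Any other component of the tree covers a fibre, and so has at least two, one over each end of the fibre. Hence every component of the tree is a *cylinder*: a cover $z\mapsto z^j$ of a fibre, whose only special points are $0$ and $\infty$.

A cylinder carries no interior marking, so $y\in C_0$. By the choice of $p$, the component $C_0$ then maps to the original copy of $P$. Any additional level of the target would contain only cylinders, contradicting stability. So the target is unexpanded. No node can then map to $D_0\cup D_\infty$, so there are no cylinders, and $C=C_0$.

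Over $U$, the moduli space is therefore smooth of the expected dimension, has trivial stabilisers, and maps bijectively to $U$. By (F1), $I=1$. ∎

We now read off (3) for the two values of $\gamma$.

For $\gamma=1$ and $m=n\ge1$, only case 1 contributes. The single edge has weight $d$, and the $X$-vertex has invariant $\bar N_\beta$. Thus $N_\beta=d\bar N_\beta$, that is,

$$
\bar N_\beta=a_\beta. \tag{4}
$$

For $\gamma=\omega$ and $m=n-1\ge1$, only case 2 contributes. If $D$ is not rational, then $a_\beta=\bar N_\beta=0$ whenever $n\ge2$, so $A=0$.

Suppose $D$ is rational. The classes at the $X$-vertices are then arbitrary classes $\beta_1,\dots,\beta_k$ with sum $\beta-D$. Adjunction gives $n_D=2$, so $\sum n_i=n-2$. The $i$-th vertex has contact insertion $1$. It therefore contributes $N_{\beta_i}$ if it receives exactly $n_i$ of the $n-2$ remaining points, and zero otherwise. Hence (3) and (4) give

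$$
a_\beta=\sum_{k\ge0}\frac1{k!}\sum_{\beta_1+\dots+\beta_k=\beta-D}\frac{(n-2)!}{n_1!\cdots n_k!}\prod_{i=1}^k d_i^2a_{\beta_i}\qquad(n\ge2). \tag{5}
$$

Every class occurring in $Q^De^B$ has $d\ge D^2>0$ and $n\ge2$. So (5) says exactly that $A=Q^De^B$. This proves Theorem 2, and with it Theorem 1. ∎

**Remark.** The hypothesis $D^2>0$ cannot be weakened to $D^2\ge0$ in Theorem 1 as stated. On $\mathbb P^1\times\mathbb P^1$, let $D$ and $H$ be fibres of the two rulings, and take $\beta=D+H$. Then $d=1$, $n=3$ and $(H\cdot D)a_\beta=1$, but the sum is empty.

## 5. The closed formulas for the plane

Theorem 2 also gives a short derivation of the other result of [FW]. Let $X=\mathbb P^2$, let $D$ be a line or a smooth conic, and set $Q=1$. Let $W(x)=\sum_{j\ge1}j^{j-1}x^j/j!$, the series inverse to $we^{-w}$. Put

$$
(\lambda,\mu)=\Big(\tfrac1{2\sqrt{-1}},-\tfrac1{2\sqrt{-1}}\Big)\ \text{ for the line},\qquad(\lambda,\mu)=(-2,-2)\ \text{ for the conic}.
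$$

**Corollary** ([FW, Theorem 3.4]). *We have*

$$
tA\,\exp\big(W(\lambda tA)+W(\mu tA)\big)=t.
$$

In the notation of [FW], $q=t$, $A^L=tA$ and $A^C=16tA$.

*Proof.* In both cases $d^2=\lambda\mu n^2$ for every class. With $\theta=t\,\partial_t$, the definitions give $(\theta-1)B=\lambda\mu\,\theta(t^2A)$. By Theorem 2,

$$
(\theta-1)B=\lambda\mu\,\theta(t^2e^B). \tag{6}
$$

A solution of (6) without constant term is determined recursively by its linear coefficient. For the line, this coefficient of $B$ is $0$. For the conic it is $4\bar N_1=4$, because the degree-one moduli space is the curve of tangent lines, isomorphic to $D$. In both cases it equals $-\lambda-\mu$.

Define $u,v\in t\,\mathbb C[[t]]$ by $u=\lambda te^{-v}$ and $v=\mu te^{-u}$. Then $\theta u=u(1-\theta v)$ and $\theta v=v(1-\theta u)$. Adding these equations gives

$$
(\theta-1)(-u-v)=\theta(uv)=\lambda\mu\,\theta(t^2e^{-u-v}).
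$$

So $B=-u-v$ by uniqueness, and $A=e^{-u-v}$. It follows that $ue^{-u}=\lambda tA$ and $ve^{-v}=\mu tA$. Therefore $u=W(\lambda tA)$ and $v=W(\mu tA)$, and the claim is the identity $tA\,e^{u+v}=t$. ∎
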